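# The order of the Nazarov–Sodin constant, and three problems of Kurlberg and Wigman

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurlberg and Wigman proved that the Nazarov–Sodin constant vanishes at exactly two of the spectral measures on the circle having the symmetries of the square. We determine its order of magnitude uniformly on this class: $c_{NS}(\mu)\asymp\sqrt{1-|\hat\mu(4)|}$. This gives the order of the expected number of nodal components of arithmetic random waves at every energy, including the predicted lower bound $\gg\sqrt n$. We also show that $c_{NS}$ is not determined by finitely many Fourier coefficients, and we disprove the conjecture that the random plane wave maximises $c_{NS}$ among fields with spectrum in the unit disc.

## 1. Introduction

Let $\mathcal P$ be the set of even probability measures on the closed unit disc. For $\rho\in\mathcal P$, let $f_\rho$ be the centred stationary Gaussian field on $\mathbb R^2$ with covariance $\int e^{i\xi\cdot z}\,d\rho(\xi)$. Put
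$$c(\rho)=\lim_{L\to\infty}\frac{\mathbb E\,\#\{\text{components of }f_\rho^{-1}(0)\text{ contained in }[-L,L]^2\}}{4L^2},\qquad c_{NS}(\rho)=4\pi^2c(\rho).$$
This is the constant of Nazarov and Sodin [NS1], normalised as in [KW2].

Let $\mathcal P_{\rm sym}$ consist of the probability measures on the unit circle that are invariant under the quarter turn and complex conjugation. Write $\hat\mu(k)=\int e^{-ik\theta}d\mu$. The only members with $|\hat\mu(4)|=1$ are the Cilleruelo measure $\nu_0$, uniform on $\{\pm1,\pm i\}$, and its rotation $\nu_{\pi/4}$. The uniform measure $\mu_{S^1}$ gives the random plane wave, and $c_{\rm RWM}=c_{NS}(\mu_{S^1})$.

Let $\mathcal S$ be the set of positive integers that are sums of two squares. For $n\in\mathcal S$, the arithmetic random wave is
$$f_n(x)=\sum_{\lambda\in\mathbb Z^2,\ |\lambda|^2=n}a_\lambda e^{2\pi i\lambda\cdot x},$$
where the $a_\lambda$ are standard complex Gaussians, independent apart from $a_{-\lambda}=\overline{a_\lambda}$. Let $N(f_n)$ be its number of nodal components on $\mathbb R^2/\mathbb Z^2$. Let $\mu_n\in\mathcal P_{\rm sym}$ be uniform on the $r_2(n)$ points $\lambda/\sqrt n$.

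### Previous results

Kurlberg and Wigman proved the following in [KW2, Proposition 1.1, Theorems 1.3 and 1.5], completing and refining their announcement [KW1].

* **(K1)** $c_{NS}$ exists and is weak-\* continuous on $\mathcal P$.
* **(K2)** On $\mathcal P_{\rm sym}$ it vanishes exactly at $\nu_0$ and $\nu_{\pi/4}$.
* **(K3)** $\mathbb EN(f_n)=c_{NS}(\mu_n)\,n+O(\sqrt n)$, with an absolute implied constant.

They also showed that the range of $c_{NS}$ is an interval $[0,c_{\max}]$ on $\mathcal P$, and an interval $[0,d_{\max}]$ on the set of limit points of $(\mu_n)$. That set contains $\mu_{S^1}$.

Later, Ingremeau and Rivera [IR] gave an explicit lower bound for $c_{\rm RWM}$. Beliaev and Maffucci [BM] coupled fields with spectrum near $\nu_0$ to the Cilleruelo field on intermediate scales. Beliaev, McAuley and Muirhead [BMM1, BMM2] studied the dependence of the component count on the level. None of these results gives a growing lower bound for $\mathbb EN(f_n)$ when $\mu_n\to\nu_0$.

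To my knowledge, the following problems from [KW1] have remained open. They are repeated in [KW2] as Questions 2.2 and 2.3 and Conjecture 2.1(2).

1. If $\mu_{n_j}\to\nu_0$, does $\mathbb EN(f_{n_j})$ tend to infinity? Is it $\gg\sqrt{n_j}$?
2. Does $c_{NS}$ on $\mathcal P_{\rm sym}$ depend on only finitely many Fourier coefficients?
3. Is $c_{\max}=d_{\max}=c_{\rm RWM}$?

### New results

The main theorem replaces (K2) by an estimate that is sharp up to a constant factor.

**Theorem A.** There is an absolute $\kappa>0$ such that, for every $\mu\in\mathcal P_{\rm sym}$,
$$\kappa\sqrt{1-|\hat\mu(4)|}\ \le\ c_{NS}(\mu)\ \le\ \tfrac1{\sqrt2}\sqrt{1-|\hat\mu(4)|}.$$

The upper bound is the standard count of "flip points" (see [KW2, BMM1]). The lower bound is new. The next three theorems settle the three problems.

**Theorem B.** Uniformly for all $n\in\mathcal S$,
$$\mathbb EN(f_n)\asymp \sqrt n+n\sqrt{1-|\hat\mu_n(4)|}.$$
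In particular, $\mathbb EN(f_n)\gg\sqrt n$.

For example, if $p=a^2+b^2$ is prime with $a>b>0$, then $\mathbb EN(f_p)\asymp b(a-b)$.

**Theorem C.** For every $k$ there are $\mu,\mu'\in\mathcal P_{\rm sym}$ with $\hat\mu(j)=\hat\mu'(j)$ for all $|j|\le k$ and $c_{NS}(\mu)\ne c_{NS}(\mu')$.

**Theorem D.** For every $\mu\in\mathcal P_{\rm sym}\setminus\{\nu_0,\nu_{\pi/4}\}$ there is $\kappa_\mu>0$ such that, for all small $\varepsilon>0$,
$$c_{NS}\big((1-\varepsilon)\mu+\varepsilon\delta_0\big)\ge c_{NS}(\mu)+\kappa_\mu\varepsilon,$$
where $\delta_0$ is the unit mass at the origin of $\mathbb R^2$. Consequently
$$c_{\max}>\max_{\mathcal P_{\rm sym}}c_{NS}\ge d_{\max}\ge c_{\rm RWM}.$$

We do not decide the narrower conjecture $d_{\max}=c_{\rm RWM}$.

For all the real fields below, zero is almost surely a regular value. Taking outer boundaries then identifies bounded nodal domains with compact nodal components. Notation introduced within a section is local to that section.

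## 2. Proof of Theorem A

### 2.1. The upper bound

Every compact nodal component of $f=f_\mu$ contains at least two points where $f=f_x=0$. The derivatives $f_x,f_y$ have variance $1/2$. They are independent of each other and of $(f,f_{xx})$. Also $\operatorname{Var}(f_{xx}\mid f)=(1+\hat\mu(4))/8$. The Kac–Rice formula gives
$$2c(\mu)\le \frac{\sqrt2}{2\pi}\,\mathbb E\big[|f_yf_{xx}|\ \big|\ f=0\big]=\frac1{\pi^2}\sqrt{\frac{1+\hat\mu(4)}8}.$$
Rotating $\mu$ by $\pi/4$ preserves $c(\mu)$ and changes the sign of $\hat\mu(4)$. This proves the upper bound.

### 2.2. Reduction to slowly varying envelopes

Suppose the lower bound fails. Then $c(\mu)/\sqrt{1-|\hat\mu(4)|}\to0$ along a sequence of measures other than $\nu_0,\nu_{\pi/4}$. By compactness, (K1), (K2) and a rotation, we may assume $\mu\to\nu_0$. All asymptotic notation in this section refers to this sequence.

Write $\mu$ as the average of the four quarter turns of an even probability measure $m$ on the arc $[-\pi/4,\pi/4]$. Set
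$$\sigma^2=\int\theta^2\,dm,\qquad \tau^2=\int\theta^4\,dm .$$
Then $\sigma\to0$, $\sigma^2\le\tau\le\sigma$, and $1-\hat\mu(4)\asymp\sigma^2$. Passing to a subsequence, either $\tau\gg\sigma$ or $\tau=o(\sigma)$. In both cases we prove $c(\mu)\gg\sigma$, which is a contradiction.

Let
$$R(x,y)=\int e^{ix(\cos\theta-1)}\cos(y\sin\theta)\,dm(\theta),\qquad \tilde R(x,y)=R(y,x).$$
Let $U,V$ be independent, circularly symmetric, stationary complex Gaussian fields with covariances $R,\tilde R$. Comparing covariances, we may take
$$f=\operatorname{Re}\,(e^{ix}U+e^{iy}V).$$
Put $D=\log|U/V|$. We use four elementary facts.

* **(G1)** At each point, $U_y$ and $V_x$ have $L^2$ norm $\asymp\sigma$. The derivatives $U_x,V_y$, and all derivatives of $U,V$ of order at least two, have $L^2$ norm at most $\tau$.
* **(G2)** Up to constants, these upper bounds also hold for suprema over unit squares, in any fixed $L^p$. They remain true conditionally on values of $U(0),V(0)$ in a fixed bounded set. This follows from Sobolev's inequality and Gaussian regression.
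* **(G3)** $U_y(0)$ is independent of $(U(0),V(0))$. The process $V_x(0,\cdot)$ is independent of $(U,V(0,\cdot))$. The relevant covariances vanish because $m$ is even.
* **(G4)** $D(0)$ has density at most $1/2$, since $2D(0)$ is standard logistic.

We trap nodal domains as follows. Suppose $UV\ne0$ on a closed rectangle $S$. Choose continuous branches $\Phi=x+\arg U$ and $\Psi=y+\arg V$ on $S$, so that
$$f=|U|\cos\Phi+|V|\cos\Psi .$$
For odd multiples $\Psi_-<\Psi_+$ of $\pi$, put
$$\mathcal K=\{z\in S:\ |\Phi|\le\pi,\ \Psi_-\le\Psi\le\Psi_+\}.$$
Suppose that $\mathcal K\cap\partial S=\emptyset$ and that, on $\mathcal K$,
$$\cos\Psi<e^{D}\ \text{ where }\Phi=\pm\pi,\qquad \cos\Phi<e^{-D}\ \text{ where }\Psi=\Psi_\pm. \tag{1}$$
Then $f<0$ on $\partial\mathcal K$. Hence any point of $\mathcal K$ with $f>0$ lies in a nodal domain contained in $\mathcal K$.

### 2.3. The case $\tau\gg\sigma$

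Let $S=[-4,4]^2$. By regression and circular symmetry,
$$U=e^{i\alpha}(aR+X),\qquad V=e^{i\beta}(b\tilde R+Y).$$
Here $a,b,\alpha,\beta,X,Y$ are independent, $a^2,b^2$ are standard exponential, and $\alpha,\beta$ are uniform angles. The fields $X,Y$ are distributed as $U-RU(0)$ and $V-\tilde RV(0)$. On $S$ we have $R,\tilde R=1+O(\sigma^2)$, and the $C^1(S)$ norms of $X,Y$ have mean $O(\sigma)$.

Put $G=\operatorname{Re}(X-Y)/\sigma$ and
$$W=G(\pi,0)+G(-\pi,0)-G(0,\pi)-G(0,-\pi).$$
Applied to $U$, this four-point functional has spectral multiplier
$$2\cos(\pi(1-\cos\theta))-2\cos(\pi\sin\theta)\asymp\theta^2\qquad(|\theta|\le\pi/4).$$
Hence $\operatorname{Var}W\gg(\tau^2-O(\sigma^4))/\sigma^2\gg1$.

The law of $G$ is invariant under both coordinate reflections. So $W$ is independent of the pair of differences $G(\pi,0)-G(-\pi,0)$ and $G(0,\pi)-G(0,-\pi)$, whose variances are bounded. With probability $\gg1$, therefore, $W>12$ and both differences have modulus at most $2$. On this event there is $s=s(G)$ with
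$$G(\pm\pi,0)>s+2,\qquad G(0,\pm\pi)<s-2.$$
For a large fixed $M$, the probability stays $\gg1$ if we also require $|X|,|Y|,|\nabla X|,|\nabla Y|\le M\sigma$ on $S$.

Let $r_0=1/(4M)$. Given such $X,Y$, the event
$$1\le a\le2,\qquad |b-a-\sigma s|<\sigma,\qquad |\alpha|,|\beta|<r_0/10$$
has probability $\gg\sigma$. On it, uniformly on $S$,
$$|U|-|V|=a-b+\sigma G+O(\sigma^2),\qquad \Phi=x+\alpha+O(\sigma),\qquad \Psi=y+\beta+O(\sigma).$$
Thus $D>0$ within distance $r_0$ of $(\pm\pi,0)$, and $D<0$ within distance $r_0$ of $(0,\pm\pi)$.

Take $\Psi_\pm=\pm\pi$. Inside those four discs, (1) follows from the sign of $D$. Outside them, the cosine in (1) is at most $\cos(r_0/2)$, while $D=O(\sigma)$, so (1) holds again. Finally, $f(0)>0$.

So $S$ contains a nodal domain with probability $\gg\sigma$. Tiling the plane gives $c(\mu)\gg\sigma$.

### 2.4. The case $\tau=o(\sigma)$

Here we construct long, thin domains, each following an excursion of $D$ above zero along the $y$-axis. For $j\in\mathbb Z$ write $U_j=U(0,j)$, and similarly $V_j,D_j$.

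We need one estimate. Let $\mathcal A$ be an event determined by $(U_0,V_0)$. Suppose that a random variable $W\ge0$ and an event $\mathcal B$ satisfy, on $\mathcal A$,
$$\mathbb E[W^2\mid U_0,V_0]\le C^2\sigma^2,\qquad \mathbb P(\mathcal B\mid U_0,V_0)\le\eta.$$
Chebyshev's inequality and (G4) give
$$\mathbb P(\mathcal A\cap\mathcal B\cap\{|D_0|\le W\})\le\frac12\int_{\mathbb R}\min\Big(\eta,\frac{C^2\sigma^2}{u^2}\Big)du=2C\sigma\sqrt\eta. \tag{2}$$

An *excursion* is a pair of integers $(a,b)$ with $b\ge a+2$, $D_a<0$, $D_b<0$, and $D_j>0$ for $a<j<b$. Its *slopes* are
$$s_a=D_{a+1}-D_a,\qquad s_b=D_{b-1}-D_b.$$
The *intensity* of a class of excursions is their expected number per unit length. By stationarity, it equals the probability that one starts at $0$, and also the probability that one ends at $0$. Each integer lies in at most two excursions, and each interval $[j,j+1]$ in at most one.

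**Step 1: many controlled excursions.**

The event $\{|U_0|,|V_0|\in[1,2],\ -\sigma<D_0<0\}$ has probability $\gg\sigma$. Given such values, $U_1/U_0$ is $1+O(\sigma^2)$ plus a circular Gaussian of variance $\asymp\sigma^2$. Also $V_1/V_0=1+o(\sigma)$ in probability. So $D_1>0$ with conditional probability $\gg1$. By Poincaré recurrence, $D_j$ almost surely becomes negative again. Thus excursions with $|U_a|,|V_a|\in[1,2]$ have intensity $\gg\sigma$.

Using principal logarithms, put
$$w_j=\sigma+|\operatorname{Log}(U_{j+1}/U_j)|+|\operatorname{Log}(V_{j+1}/V_j)|.$$
We have $|\operatorname{Log}(u'/u)|\ll|u'-u|(|u|^{-1}+|u'|^{-1})$, and $1/U_0,1/V_0\in L^{3/2}$. Hölder's inequality gives $\mathbb Ew_0\ll\sigma$.

Excursions with $\sum_{a\le j<b}w_j>M$ therefore have intensity $O(\sigma/M)$. By (G4), so do those with $\max(D_a,D_b)>-\sigma/M$. Fix $M$ large enough that discarding both kinds leaves intensity $\gg\sigma$.

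Put $\delta=e^{-M}/2$, and call $j$ *moderate* if $|U_j|,|V_j|\in[\delta,1/\delta]$. Every integer in a remaining excursion is moderate. In particular,
$$|D_a|\le s_a\le\delta^{-1}(|U_{a+1}-U_a|+|V_{a+1}-V_a|).$$
Apply (2) with $a=0$, with $W$ the right-hand side, and with $\mathcal B=\{W>M'\sigma\}$. The remaining excursions with $s_a>M'\sigma$ have intensity $O_M(\sigma/M')$. The same holds for $s_b$. Fixing $M'$ large, we obtain intensity $\gg\sigma$ for excursions satisfying
$$|U_a|,|V_a|\in[1,2],\qquad \sum_{a\le j<b}w_j\le M,\qquad D_a,D_b\le-\frac\sigma M,\qquad s_a,s_b\le M'\sigma. \tag{3}$$

**Step 2: arranging the two ends.**

Define the interpolated crossing points, and the phases there modulo $2\pi$, by
$$y_a=a+\frac{|D_a|}{s_a},\quad y_b=b-\frac{|D_b|}{s_b},\qquad \psi_a=y_a+\arg V_a,\quad\psi_b=y_b+\arg V_b .$$
Fix the constants
$$\gamma=\frac1{8MM'},\qquad H=M+10,\qquad \epsilon=\frac{\gamma}{10MH}.$$
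Call an excursion *good* if it satisfies:

* **(a)** $|U_a|,|V_a|\in[\frac12,2]$, $\ \sum_{a\le j<b}w_j\le M$, and $s_a,s_b\ge\sigma/M$;
* **(b)** $\psi_a\in[-\pi+\gamma,-\gamma]$ and $\psi_b\in[\gamma,\pi-\gamma]$ modulo $2\pi$;
* **(c)** $|\operatorname{Re}(V_x/V)|\le\epsilon\sigma$ at $(0,a)$ and at $(0,b)$.

We claim that good excursions have intensity $\gg\sigma$.

Let $\mathcal E$ be the event that an excursion starts at $0$, satisfies (a), and has $\operatorname{dist}(\psi_b-\psi_a,2\pi\mathbb Z)\ge4\gamma$. Put $t=\sigma/(2M)$. Replacing $V$ by $e^{-t}V$ adds $t$ to every $D_j$. An excursion satisfying (3) remains an excursion, and satisfies (a) both before and after the replacement. Its value of $\psi_b-\psi_a$ increases by $t/s_a+t/s_b\in[8\gamma,1]$. So at least one of the two values is at distance at least $4\gamma$ from $2\pi\mathbb Z$. Therefore
$$\mathbb P((U,V)\in\mathcal E)+\mathbb P((U,e^{-t}V)\in\mathcal E)\gg\sigma .$$

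Condition (a) forces $b-a\le M/\sigma$. So $\mathcal E$ depends on $V$ only through $(V_j)_{0\le j\le M/\sigma}$. This is a centred Gaussian vector supported on a real space of dimension $d\le4M/\sigma$. The density of its multiple by $e^{-t}$, relative to its own law, is at most $e^{td}\le e^2$. It follows that $\mathbb P(\mathcal E)\gg\sigma$.

Next multiply $V$ by an independent uniform phase. This preserves its law and the event $\mathcal E$, and shifts $\psi_a,\psi_b$ equally. On $\mathcal E$, write $\psi_b-\psi_a\equiv2u$ with $u\in[2\gamma,\pi-2\gamma]$. With probability $\gamma/\pi$, the shifted $\psi_a$ is within $\gamma$ of $-u$, and then (b) holds.

Finally, condition on $U$ and $V(0,\cdot)$. By (G3), the two variables in (c) are centred and jointly Gaussian, with variances at most $\sigma^2/\delta^2$. Write them as linear functions of a standard Gaussian vector $Z\in\mathbb R^2$. Then (c) holds whenever $|Z|\le\epsilon\delta$. This proves the claim.

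**Step 3: exceptional integers are rare.**

Put $K=(\sigma/\tau)^{1/20}\to\infty$. Then $\tau=K^{-20}\sigma$ and $\sigma\le K^{-20}$. Define
$$P_j=[-H,H]\times[j-10,j+10],\qquad Q_j=[-H,H]\times[j-K^3,j+K^3],$$
and $\Gamma_j=\sup_{P_j}(|\nabla U|+|\nabla V|)$. Call $j$ *linear* if, throughout $Q_j$, we have $UV\ne0$ and
$$|\nabla D|\le K\sigma,\qquad |D_y|\ge\sigma/K,\qquad |U_x/U|+|\nabla D-\nabla D(0,j)|\le\sigma/K .$$
Call a moderate $j$ *bad* if either $\Gamma_j>\sqrt\sigma$, or $|U|=|V|$ somewhere in $P_j$ and $j$ is not linear. We claim
$$\mathbb P(0\text{ is bad})=o(\sigma). \tag{4}$$

By the fourth moment bound in (G2), $\mathbb P(\Gamma_0>\sqrt\sigma)\ll\sigma^2$.

Now condition on moderate values of $U_0,V_0$. The rectangle $Q_0$ is covered by $O(K^3)$ unit squares. By (G1)–(G3), the following hold with conditional probability $1-o(1)$, uniformly in those values:

* $U_x,V_y$ and all second derivatives of $U,V$ are bounded by $K^4\tau$ on $Q_0$;
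* $|U_y(0)|,|V_x(0)|\le\sqrt K\sigma$;
* $|\operatorname{Re}(U_y(0)/U_0)|\ge2\sigma/K$.

In that case $\nabla U,\nabla V$ vary by $O(K^{-13}\sigma)$ on $Q_0$, and $U,V$ vary by $O(K^{-16})$. Since $\nabla D=\operatorname{Re}(\nabla U/U-\nabla V/V)$, the integer $0$ is linear.

If $0$ is moderate, $\Gamma_0\le\sqrt\sigma$, and $D$ vanishes somewhere in $P_0$, then $|D_0|\le C\Gamma_0$ for a fixed $C$. Applying (2) with $W=C\Gamma_0$ and $\mathcal B=\{0\text{ is not linear}\}$ proves (4).

Thus good excursions with no bad integer in $[a,b]$ have intensity $\gg\sigma$.

**Step 4: each such excursion traps a domain.**

Take one such excursion, and let $S=[-H,H]\times[a-10,b+10]$. All $j\in[a,b]$ are moderate and have $\Gamma_j\le\sqrt\sigma$. So $UV\ne0$ on $S$, and $\nabla U/U,\nabla V/V=o(1)$ there.

Since $D$ has a zero in $P_a$, the integer $a$ is linear. By the mean value theorem and (c), on $Q_a$ we have
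$$D_y=s_a+o(\sigma)\ge\frac{\sigma}{2M},\qquad |D_x|\le(\epsilon+o(1))\sigma .$$
It follows that $D(0,y_a)=o(\sigma)$, and that $|D(x,y_a)|<\gamma\sigma/(4M)$ for $|x|\le H$. So on $Q_a$, the function $D$ has the sign of $y-y_a$ whenever $|y-y_a|\ge\gamma/2$. The symmetric statement holds on $Q_b$, where $D_y<0$. In particular, $Q_a$ and $Q_b$ are disjoint, so $b-a>2K^3$.

Suppose $D$ vanished at a point of $S$ with $a+K^3\le y\le b-K^3$. The integer $j$ nearest to $y$ would be linear, with $|D_j|\le(H+1)K\sigma$. Since $|D_y|\ge\sigma/K$ on $Q_j$, there would be an integer $j'$ with $|j'-j|\le(H+2)K^2$ and $D_{j'}<0$. This is impossible, because $a<j'<b$. Hence, on $S$,
$$\begin{aligned}D&>0&&\text{if }y_a+\gamma/2\le y\le y_b-\gamma/2,\\ D&<0&&\text{if }y\le y_a-\gamma/2\ \text{ or }\ y\ge y_b+\gamma/2.\end{aligned} \tag{5}$$

Choose the branch of $\Phi$ with $|\arg U_a|\le\pi$. By (a), $|\Phi-x|\le M+\pi+o(1)$ on $S$. So $\Phi<-\pi$ on the left side of $S$, and $\Phi>\pi$ on the right side.

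The function $\Psi$ is increasing in $y$. For suitable real lifts of $\psi_a,\psi_b$,
$$\Psi=\psi_a+y-y_a+o(1)\ \text{ on }P_a,\qquad \Psi=\psi_b+y-y_b+o(1)\ \text{ on }P_b .$$
By (b), there are odd multiples $\Psi_\pm$ of $\pi$ such that $\psi_a-\Psi_-$ and $\Psi_+-\psi_b$ lie in $[\gamma,\pi-\gamma]$. The resulting set $\mathcal K$ misses $\partial S$.

We check (1). By (5), the curves $\Psi=\Psi_\pm$ lie in $\{D<0\}$. This gives the second inequality. The first holds where $y_a+\gamma/2\le y\le y_b-\gamma/2$, again by (5). At points of $\mathcal K$ with $y<y_a+\gamma/2$, we have
$$\Psi_-\le\Psi\le\Psi_-+\pi-\gamma/3,\qquad D=o(1).$$
So $\cos\Psi\le\cos(\gamma/3)<e^D$ there. The upper end is symmetric.

On the line $y=(a+b)/2$ there is a point of $\mathcal K$ with $\Phi=0$. At that point $f\ge|U|-|V|>0$. Thus $S$ contains a nodal domain meeting this line. Since $b-a>2K^3$, different excursions give different domains.

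The strip $|x|<H$ therefore contains, in expectation, $\gg\sigma$ nodal domains per unit length, each of height at most $M/\sigma+20$. Tiling the plane by strips gives $c(\mu)\gg\sigma$. This completes the proof of Theorem A. ∎

## 3. Proof of Theorem B

The upper bound follows from (K3) and Theorem A.

For the lower bound, lift $f_n$ to the plane. Up to a constant factor, it has the law of $f_{\mu_n}(2\pi\sqrt n\,\cdot)$. A toral nodal component has at most $(2L+1)^2$ compact lifts in $[-L,L]^2$. Hence
$$\mathbb EN(f_n)\ge n\,c_{NS}(\mu_n)\ge\kappa n\sqrt{1-|\hat\mu_n(4)|}. \tag{6}$$
It remains to show that $\mathbb EN(f_n)\gg\sqrt n$.

Suppose $r_2(n)\ge8$. The numbers $1-\hat\mu_n(4)$ and $1+\hat\mu_n(4)$ are the averages over $|\lambda|^2=n$ of
$$8\lambda_1^2\lambda_2^2/n^2\qquad\text{and}\qquad 2(\lambda_1^2-\lambda_2^2)^2/n^2,$$
respectively. At least half of the lattice points are off the axes, and these have $\lambda_1^2\lambda_2^2\ge n/2$. At least half are off the diagonals, and these have $(\lambda_1^2-\lambda_2^2)^2\ge n$. So $1-|\hat\mu_n(4)|\ge1/n$, and (6) suffices.

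Suppose $r_2(n)=4$. Then
$$f_n=A\cos(2\pi\lambda\cdot x+\phi)+B\cos(2\pi\lambda^\perp\cdot x+\psi),$$
with $\lambda=(k,0)$ or $(k,k)$. Almost surely $A\ne B$, say $A>B>0$. The sign of $f_n$ alternates on the $2k$ parallel closed geodesics where the first cosine equals $\pm1$. So $N(f_n)\ge2k\ge\sqrt n$. ∎

## 4. Proof of Theorem C

We show that $c_{NS}$ has a square-root cusp at the arithmetic measures. Resolving almost singular saddles at random is the idea behind the Bogomolny–Schmit model [BS]. Nazarov and Sodin [NS2] used it to bound fluctuations from below.

**Proposition.** For each odd $n\in\mathcal S$ there are $\nu\in\mathcal P_{\rm sym}$ and $\kappa_n>0$ such that, for all small $\varepsilon>0$,
$$c_{NS}((1-\varepsilon)\mu_n+\varepsilon\nu)\ge c_{NS}(\mu_n)+\kappa_n\sqrt\varepsilon .$$

*Proof.* For a doubly periodic function $F$ with no singular zero, let $\mathcal N(F)$ be its number of compact nodal components per unit area. By the Faber–Krahn inequality, $\mathcal N$ is bounded on solutions of $\Delta F+4\pi^2nF=0$.

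Let $E$ be the space of real $\mathbb Z^2$-periodic solutions, of dimension $d=r_2(n)$. Give it the Euclidean structure in which $f_n/\sqrt d$ is a standard Gaussian vector, with density $\varphi$. Evaluation at a point $p$ is represented by a unit vector $k_p\in E$.

The set $\Lambda=\{z:k_z=\pm k_0\}$ is a lattice containing $\mathbb Z^2$. There is a character $\chi:\Lambda\to\{\pm1\}$ with $g(\cdot+z)=\chi(z)g$ for all $g\in E$. Since $n$ is odd, $\chi(\frac12,\frac12)=-1$. Nodal sets of elements of $E$ descend to the torus $\mathbb T=\mathbb R^2/\Lambda$.

**Step 1: the discriminant.**

Let $\Sigma\subset E$ be the closed cone of functions with a singular zero. Let $\Sigma_0\subset\Sigma$ consist of those whose singular zeros form a single orbit $p+\Lambda$ and have nondegenerate Hessian. These zeros are saddles, because the Hessian at a zero has trace zero.

The map $g\mapsto(g(p),\nabla g(p))$ is onto $\mathbb R^3$. So $\Sigma$ is the projection of the $(d-1)$-dimensional manifold
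$$\{(p,g):\ g(p)=0,\ \nabla g(p)=0\}.$$
The projection is an immersion exactly where the Hessian is nondegenerate. By the area formula, the other points have image of Hausdorff measure $\mathcal H^{d-1}$ zero.

The immersed part is covered by countably many hypersurfaces, with normal $k_p$ at the image of $(p,g)$. These normals are not parallel for points in different $\Lambda$-orbits, so the corresponding intersections have codimension two. Hence
$$\mathcal H^{d-1}(\Sigma\setminus\Sigma_0)=0.$$
For functions near $g_0\in\Sigma_0$, singular zeros can occur only near $p+\Lambda$. So $\Sigma_0$ is open in $\Sigma$, and near $g_0$ the set $\Sigma$ is a single smooth hypersurface.

**Step 2: resolving the saddles.**

Fix $g_0\in\Sigma_0$ and a positive integer $q$. Let $F$ be $q\mathbb Z^2$-periodic and $C^2$-close to $g_0$. It has one saddle near each $p+z$, $z\in\Lambda$. Suppose the critical values are nonzero, and write their signs as $\chi(z)\omega(z)$.

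Up to isotopy, the nodal set of $F$ is obtained from that of $g_0$ by resolving each singular point according to this sign. Thus $\mathcal N(F)=\mathcal N_{g_0}(\omega)$ depends only on $\omega$. Equal values of $\omega$ give resolutions that are translates of each other.

In $\mathbb T$, the nodal set of $g_0$ consists of disjoint smooth circles and two loops based at $p$. The circles contribute a constant to $\mathcal N_{g_0}$. Let $\alpha,\beta\in\Lambda$ be the homology classes of the loops. Call $g_0$ *crossing* if each loop joins opposite half-edges at $p$.

*Non-crossing case.* The loops can be separated near $p$ into disjoint simple closed curves. So either one of them is contractible, or $\alpha=\pm\beta\ne0$.

* If one loop is contractible, it lifts to a closed loop at each vertex. One resolution detaches it as an oval, and the other absorbs it into the remaining strand.
* If $\alpha=\pm\beta\ne0$, the lift is a union of chains in which consecutive vertices are joined by two arcs. By the Jordan curve theorem, the two forward arcs are adjacent at each vertex. One resolution cuts the chain, and the other lets two strands pass. There is exactly one compact component between consecutive cuts.

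In both cases, $\mathcal N_{g_0}(\omega)$ is an **affine function of the average of $\omega$**.

*Crossing case.* The loops have intersection number $\pm1$. So $\alpha,\beta$ is a basis of $\Lambda$, and the lift is a topological square grid. A constant $\omega$ turns the two loops into one curve of class $\alpha\pm\beta\ne0$, which has no compact lift. Therefore
$$\mathcal N_{g_0}(\omega)\ge\mathcal N_{g_0}(1)=\mathcal N_{g_0}(-1). \tag{7}$$
The excess is at least $q^{-2}$ if the values of $\omega$ at the four corners of some face are those that close off that face.

**Step 3: crossing functions exist.**

Let $g\notin\Sigma$. A generic loop in $\mathbb T$ whose class $z$ has $\chi(z)=-1$ meets the nodal set an odd number of times. So some nodal component is non-contractible. Since the components are disjoint, their classes span a line $\ell(g)\subset\mathbb R^2$. This line is locally constant off $\Sigma$.

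If $g_0\in\Sigma_0$ is non-crossing, all cycles in its nodal set have classes on one line. A small neighbourhood of that nodal set retracts onto it, and contains the nodal sets of all nearby $g$. So $\ell$ takes the same value on both sides of $\Sigma$ near $g_0$.

The closed $\mathcal H^{d-1}$-null set $\Sigma\setminus\Sigma_0$ does not disconnect $E$. If there were no crossing function, $\ell$ would therefore be constant. But it differs at $\cos(2\pi\lambda\cdot x)$ and $\cos(2\pi\lambda^\perp\cdot x)$.

Fix a crossing $g_*$ and a face of its grid. All nearby $g_0\in\Sigma_0$ are crossing, and have a face whose set of corners is a translate of this one.

**Step 4: the perturbation.**

The values of the random plane wave at distinct points $x_j$ form a nondegenerate vector. Indeed, the functions $e^{ix_j\cdot(\cos\theta,\sin\theta)}$ have distinct growth rates along a generic vertical line in the complex $\theta$-plane, so they are linearly independent.

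Rational points are dense on the circle $|\lambda|^2=n$. Approximating $\mu_{S^1}$, we can therefore choose a finitely supported $\nu\in\mathcal P_{\rm sym}$ such that $h=f_\nu(2\pi\sqrt n\,\cdot)$ is $q\mathbb Z^2$-periodic for some $q$, and its values at the four chosen corners form a nondegenerate vector.

For a fixed sample $h$ and $s>0$, put
$$I_s(h)=\frac1s\int_E\big[\mathcal N(g+sh)-\mathcal N(g)\big]\varphi(g)\,dg .$$
If the integrand is nonzero, some $g+s'h$ with $0\le s'\le s$ has a singular zero. Then $\operatorname{dist}(g,\Sigma)\le Cs\|h\|_{C^1}$.

Every compact $A\subset\Sigma$ is a Lipschitz image of a bounded subset of $\mathbb R^{d-1}$. By [F, 3.2.39], the volume of its $u$-neighbourhood is $2u\,\mathcal H^{d-1}(A)+o(u)$ as $u\to0$. Since $\Sigma$ is a cone, its $u$-neighbourhood has volume $O(uL^{d-1})$ inside the ball of radius $L$.

This has two consequences. First, $|I_s(h)|\ll\|h\|_{C^1}$. Second, since $\Sigma\setminus\Sigma_0$ is null, the limit of $I_s(h)$ can be computed near a large compact subset of $\Sigma_0$, with arbitrarily small error.

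There we use normal coordinates $g=g_0+stk_p$, with volume element $s(1+o(1))\,dt\,d\mathcal H^{d-1}(g_0)$. The critical value of $g+sh$ near $p+z$ is
$$s\big(\chi(z)t+h(p+z)\big)+O(s^2).$$
Put $\omega_t(z)=\operatorname{sgn}(t+\chi(z)h(p+z))$. Bounded convergence gives
$$\lim_{s\to0}I_s(h)=\int_{\Sigma_0}J(g_0,h)\,\varphi(g_0)\,d\mathcal H^{d-1}(g_0),$$
where
$$J(g_0,h)=\int_{\mathbb R}\big[\mathcal N_{g_0}(\omega_t)-\mathcal N_{g_0}(\operatorname{sgn}t)\big]dt=O(\|h\|_\infty).$$

We have $\int(\operatorname{sgn}(t+y)-\operatorname{sgn}t)\,dt=2y$. So for non-crossing $g_0$, the function $J$ is linear in $h$, and $\mathbb EJ=0$.

For crossing $g_0$, (7) gives $J\ge0$. If $g_0$ is near $g_*$, then with positive probability the four corner values $\chi(z)h(p+z)$ have the signs that close the face, and moduli greater than $1$. Then $J\ge2q^{-2}$.

By dominated convergence, $\lim_{s\to0}\mathbb EI_s(h)>0$. Finally,
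$$s\,\mathbb EI_s(h)=n\left[c_{NS}\Big(\frac{\mu_n+s^2\nu}{1+s^2}\Big)-c_{NS}(\mu_n)\right].$$
This proves the proposition. ∎

*Proof of Theorem C.* Choose a power $n$ of $5$ so large that $\cos4\theta$ takes at least $k+1$ values on $\operatorname{supp}\mu_n$. Take $\nu$ from the proposition.

The function $\cos4j\theta$ is a polynomial of degree $j$ in $\cos4\theta$. By the Vandermonde determinant, there is a symmetric signed measure $\nu'$ on $\operatorname{supp}\mu_n$ with $\hat\nu'(4j)=\hat\nu(4j)$ for $0\le j\le k$. For small $\varepsilon$, both
$$\mu=(1-\varepsilon)\mu_n+\varepsilon\nu,\qquad \mu'=(1-\varepsilon)\mu_n+\varepsilon\nu'$$
belong to $\mathcal P_{\rm sym}$. Their Fourier coefficients agree up to order $4k$.

The measure $\mu'$ defines a Gaussian law on $E$ with covariance $I+O(\varepsilon)$. Its total variation distance from the standard law is $O(\varepsilon)$. Since $\mathcal N$ is bounded, $c_{NS}(\mu')=c_{NS}(\mu_n)+O(\varepsilon)$. The proposition now gives $c_{NS}(\mu)>c_{NS}(\mu')$ for small $\varepsilon$. ∎

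## 5. Proof of Theorem D

An atom at the origin shifts the level by a random amount. We show that moving the level slightly away from zero increases the density of components. The monotonicity in Step 1 is an idea of [BMM2]. The additional ingredient is the linear lower bound in Step 3.

To ensure nondegeneracy, let $\mu^\eta=(1-\eta)\mu+\eta\mu_{S^1}$. Realise its field as
$$f=\sqrt{1-\eta}\,f_\mu+\sqrt\eta\,f_{\mu_{S^1}},$$
with independent summands. Let $r$ be its covariance, and let $c_\eta(\ell)$ be the mean density of compact components of $\{f=\ell\}$. Constants below may depend on $\mu$, but not on small $\eta$.

**Step 1: the change of level.**

Suppose $F$ has a nondegenerate saddle at $0$, with $F(0)=0$. Let $T_+(F)=1$ if its two positive sectors at $0$ lie in the same component of $\{F>0\}$, and $T_+(F)=0$ otherwise. Put $T_-(F)=T_+(-F)$. The saddle is called *upper connected* if $T_+=1$, and *lower connected* if $T_-=1$. By the Jordan curve theorem it cannot be both. The same terms apply at other points and levels.

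For $\eta>0$, the field has an independent random plane wave summand, so it satisfies the nondegeneracy assumptions of [BMM1, BMM2]. The main theorem of [BMM1] gives
$$c_\eta(\ell)-c_\eta(0)=\int_0^\ell\big(p_--p_++p_{\min}-p_{\max}\big)(t)\,dt. \tag{8}$$
Here $p_+,p_-,p_{\min},p_{\max}$ are the densities, per unit area and level, of upper connected saddles, lower connected saddles, minima and maxima. They are given almost everywhere by the Kac–Rice formula, with the indicator of the type as a weight. For $p_\pm$, this is proved in [BMM2].

Quarter-turn symmetry gives $\nabla^2r(0)=-I/2$. Put
$$G=f-f(0)\,r+2\nabla f(0)\cdot\nabla r,\qquad w=1-r\ge0 .$$
Conditionally on $f(0)=t$ and $\nabla f(0)=0$, the field $f-t$ has the law of $G-tw$.

The centred Gaussian field $G$ satisfies $\Delta G=-G$, $G(0)=0$ and $\nabla G(0)=0$. So its Hessian at $0$ has eigenvalues $\pm\Theta$ for some $\Theta\ge0$. The Hessian of $G-tw$ has determinant $t^2/4-\Theta^2$. Let $\phi$ be the standard normal density. For almost every $t>0$,
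$$p_{\max}(t)=\frac{\phi(t)}\pi\,\mathbb E\,(t^2/4-\Theta^2)_+\le t^2,\qquad p_\pm(t)=\frac{\phi(t)}\pi\,\mathbb E\big[(\Theta^2-t^2/4)_+T_\pm(G-tw)\big].$$
The symmetry $G\mapsto-G$ gives
$$p_-(t)-p_+(t)=\frac{\phi(t)}\pi\,\mathbb E\Big[(\Theta^2-t^2/4)_+\big(T_+(G+tw)-T_+(G-tw)\big)\Big]. \tag{9}$$
The integrand is nonnegative, because $G+tw\ge G-tw$ and the two saddles have the same principal axes.

**Step 2: a configuration where one saddle decides the type.**

After a rotation of coordinates, $\operatorname{supp}\mu$ contains eight points $(\pm\alpha,\pm\beta)$, $(\pm\beta,\pm\alpha)$ with $\beta>0$ and $1<\alpha/\beta<3$. Indeed, if the support contains an angle $\theta\in(0,\pi/4)$, a rotation by $\pi/4$ replaces it by $\pi/4-\theta$. One of these two angles is at least $\pi/8$. Otherwise the support is a regular octagon, and we rotate by $\pi/8$. Step 1 is unaffected by rotations.

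Put $\psi(y)=-\cos\big(\alpha(y-\frac{\pi}{2\beta})\big)$, so that $\psi(0)=\psi(\pi/\beta)>0$. For a small fixed $\epsilon_1>0$, let
$$F_*=\sin\alpha x\,\sin\beta y-\epsilon_1\sin(\beta x)\,\psi(y).$$
This perturbed chessboard is odd in $x$. So its saddles $z_0,z_1$ near $(0,0)$ and $(0,\pi/\beta)$ lie on $x=0$, and have value zero. Its saddles near $(\pi/\alpha,0)$ and $(\pi/\alpha,\pi/\beta)$ have negative values. Their mirror images have positive values.

Fix a large disc $B$. Suppose $F$ is $C^2(B)$-close to $F_*$, with $F(z_0)=0$ and $\nabla F(z_0)=0$. Let $v(F)$ be its critical value near $z_1$.

If $v(F)<0$, the four negative cells adjacent to $(0,\pi/\alpha)\times(0,\pi/\beta)$ are linked through three negative saddles. They join the two negative sectors at $z_0$. If $v(F)>0$, the mirror-image chain joins the two positive sectors. Translating $F_*$ so that $z_0=0$, we obtain
$$v(F)>0\ \Rightarrow\ T_+(F)=1,\qquad v(F)<0\ \Rightarrow\ T_+(F)=0. \tag{10}$$

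**Step 3: a linear lower bound for (9).**

First let $\eta=0$. The support of the law of $f$ in $C^2(B)$ contains every real trigonometric polynomial with frequencies in $\operatorname{supp}\mu$ (see [NS1]). So the support of $G$ contains those that vanish together with their gradient at $0$. Among them are $F_*$ and
$$\cos\alpha x\cos\beta y-\cos\beta x\cos\alpha y.$$
At $z_1$, the latter equals $-1-\cos(\pi\alpha/\beta)+O(\epsilon_1)\ne0$. Hence $\operatorname{Var}G(z_1)>0$. This also gives $w(z_1)>0$, since $r(z_1)=1$ would force $G(z_1)=0$.

For small $\eta\ge0$, regression gives
$$G=G'+G(z_1)\,u,$$
where $u$ is deterministic, $u(z_1)=1$, and $G'$ is independent of $G(z_1)$. All of $G',u,w$ vanish with their gradients at $0$, and they converge in $C^2(B)$ as $\eta\to0$. Since $F_*(z_1)=0$, the function $F_*$ lies in the support of $G'$ when $\eta=0$. So for every open neighbourhood $\mathcal U'$ of $F_*$,
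$$\liminf_{\eta\to0}\mathbb P(G'\in\mathcal U')>0. \tag{11}$$

The derivative of $v$ in the direction of a function is the value of that function at the critical point. We can thus fix a ball $\mathcal U$ about $F_*$, and $c_0>0$, such that the following hold on $\mathcal U$ for all small $\eta$:

* (10) is valid, and the Hessian eigenvalues at $0$ have modulus at least $c_0$;
* the derivative of $v$ along $u$ lies in $[\frac12,2]$;
* the derivative of $v$ along $w$ is at least $c_0$.

If $G'$ lies in a sufficiently small fixed ball $\mathcal U'$ about $F_*$, there is a small $\zeta=\zeta(G')$ with $v(G'+\zeta u)=0$. For small $t$, the event $|G(z_1)-\zeta|<c_0t/2$ has conditional probability $\gg t$. On it, $G\pm tw\in\mathcal U$ and $|v(G)|<c_0t$. Hence
$$v(G-tw)<0<v(G+tw).$$
By (9), (10) and (11), $p_-(t)-p_+(t)\gg t$ for almost every small $t>0$.

Insert this and $p_{\max}(t)\le t^2$ into (8), and use that $c_\eta$ is even. We obtain $c_1,\ell_0>0$, independent of small $\eta>0$, such that
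$$c_\eta(\ell)\ge c_\eta(0)+c_1\ell^2\qquad(|\ell|\le\ell_0). \tag{12}$$

**Step 4: adding the atom.**

The field with spectral measure $(1-\varepsilon)\mu^\eta+\varepsilon\delta_0$ is $\sqrt{1-\varepsilon}\,(f-sZ)$. Here $s^2=\varepsilon/(1-\varepsilon)$, and $Z$ is an independent standard normal variable. The numbers $c_\eta(0)=c(\mu^\eta)$ are bounded. Fatou's lemma and (12) give
$$c\big((1-\varepsilon)\mu^\eta+\varepsilon\delta_0\big)\ge\mathbb E\big[(c(\mu^\eta)+c_1s^2Z^2)\mathbf 1_{|sZ|\le\ell_0}\big]\ge c(\mu^\eta)+\tfrac12c_1\varepsilon$$
for small $\varepsilon$, uniformly in small $\eta$. Letting $\eta\to0$ and using (K1) proves the first assertion of Theorem D.

By (K1) and (K2), the maximum of $c_{NS}$ on $\mathcal P_{\rm sym}$ is attained at a measure other than $\nu_0,\nu_{\pi/4}$. Applying the first assertion to that measure proves the second. ∎

**Remark.** The counterexample does not require an atom. The measure $(1-\varepsilon)\mu_{S^1}+\varepsilon\delta_0$ is a weak-\* limit of smooth radial probability densities supported in the open unit disc. By (K1), some of these also have $c_{NS}>c_{\rm RWM}$.

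## References

[BM] D. Beliaev, R. W. Maffucci, *Intermediate and small scale limiting theorems for random fields*, arXiv:1906.00435.

[BMM1] D. Beliaev, M. McAuley, S. Muirhead, *On the number of excursion sets of planar Gaussian fields*, Probab. Theory Related Fields 178 (2020); arXiv:1807.10209.

[BMM2] D. Beliaev, M. McAuley, S. Muirhead, *Smoothness and monotonicity of the excursion set density of planar Gaussian fields*, Electron. J. Probab. 25 (2020); arXiv:1905.09759.

[BS] E. Bogomolny, C. Schmit, *Percolation model for nodal domains of chaotic wave functions*, Phys. Rev. Lett. 88 (2002), 114102.

[F] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[IR] M. Ingremeau, A. Rivera, *A lower bound for the Bogomolny–Schmit constant for random monochromatic plane waves*, arXiv:1803.02228.

[KW1] P. Kurlberg, I. Wigman, *Non-universality of the Nazarov–Sodin constant*, C. R. Math. Acad. Sci. Paris 353 (2015); arXiv:1406.7449.

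[KW2] P. Kurlberg, I. Wigman, *Variation of the Nazarov–Sodin constant for random plane waves and arithmetic random waves*, Adv. Math. 330 (2018); arXiv:1707.00766.

[NS1] F. Nazarov, M. Sodin, *Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions*, J. Math. Phys. Anal. Geom. 12 (2016).

[NS2] F. Nazarov, M. Sodin, *Fluctuations in the number of nodal domains*, J. Math. Phys. 61 (2020).
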